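# First-order Mott transitions driven by arbitrarily weak coupling to a quantum critical boson

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice bosons A in three dimensions coupled, with strength $g$, to a second species B near its relativistic quantum critical point. When the hopping of A has infinite range, we control the fluctuations of the self-interacting species B to all orders. We prove that for every $g>0$ and every on-site repulsion, the Mott insulator–superfluid transition of A is first order once B is close enough to criticality. This holds for every Mott lobe, at the sides as well as at the tip. At weak coupling, both the width of the first-order window and the condensate jump equal $\exp[-(C+o(1))g^{-10}]$ with an explicit $C$. One-loop theory gives the power $g^{-2}$ instead. For nearest-neighbor hopping and a Gaussian species B, we prove that the empty lobe ends while the few-particle gaps are still open.

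## I. Introduction

Quantum critical behavior can be read off from the density profiles of cold atoms [2]. Mixtures in optical lattices therefore offer a way to see how one critical species changes the phase transition of another.

Coleman and Weinberg [3] and Halperin, Lubensky and Ma [4] showed that a soft field can make a continuous transition discontinuous. The effect has since been studied for competing quantum orders [5]. Liu and Hu [1] applied it to two species of lattice bosons and found a first-order Mott transition of A caused by the fluctuations of B. Their calculation stops at one loop, places both species at the tips of their lobes, and requires the squared interspecies coupling $g_3^2$ to be at least comparable to the self-coupling $g_1$ of A. First-order transitions near the tips also appear in mean-field and Monte Carlo studies of mixtures with sufficiently strong interspecies repulsion [6].

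A related idea is due to Larkin and Pikin [7]: a divergent specific heat destabilizes any mode coupled to the energy density. It has been extended to quantum critical points coupled to strain [8,9], where perturbative renormalization gives weakly first-order transitions, and to a single cavity mode [10]. For fermions coupled quadratically to a critical boson, perturbation theory gives a weakly first-order transition [11] and a logarithmically enhanced attraction [12]. The physical mechanism used below is the one of these works. We know of no nonperturbative treatment of it at a Mott transition, where the coupling acts through virtual particles and holes and is both nonlinear and retarded.

In this paper we give one. As in Ref. [1], the condensate of A is a classical field, which is exact for infinite-range hopping [13]. Species B has short-range interactions and is not approximated. Let $\varepsilon$ be the distance of B from criticality and $x$ the squared order parameter of A. For weak coupling and small $x$, we replace the one-loop potential, Eq. (12) of Ref. [1], by

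$$
V_{\rm eff}(x)\simeq r_1x+\frac{x^2}{2}\Big[g_1-Dg_3^2\Big(\ln\frac1{\varepsilon+g_3x}\Big)^{1/5}\Big]. \tag{1}
$$

The precise meaning of Eq. (1) is given by the bounds of Sec. III. Its consequences are proved in Sec. IV, and Sec. V treats nearest-neighbor hopping. The constant $D$ and the exponent $1/5$ come from the theorem of Bauerschmidt, Brydges and Slade [14].

## II. Two-species lattice model

We use a periodic lattice of $V=L^3$ sites $i$ and $\beta$ imaginary-time slices $\tau$, with unit time step. We write $z=(i,\tau)$ and $\mathcal N=V\beta$. Species B is a complex field $\varphi=(\varphi^1+i\varphi^2)/\sqrt2$ with the relativistic action of Ref. [1],

$$
S_B=\sum_z\Big(|\nabla\varphi_z|^2+rX_z+\frac{g_2}{2}X_z^2\Big),\qquad X_z=|\varphi_z|^2 .
$$

Averages in $e^{-S_B}$ are written $\langle\cdot\rangle_r$, and $G(z,w)=\langle\varphi_z^1\varphi_w^1\rangle_r$.

Species A has the on-site energy $Un(n-1)/2-\mu n$ with $U>0$. Fix a filling $n_0\ge0$ and any $\mu$ for which $\Delta_+=Un_0-\mu>0$ and, if $n_0\geq1$, also $\Delta_-=\mu-U(n_0-1)>0$. The energies relative to $n_0$ are

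$$
\Delta_{n_0\pm k}=k\Delta_\pm+Uk(k-1)/2 .
$$

Each particle or hole of A raises the mass term of B by $g>0$. This is a lattice form of the coupling $g_3|\varphi_1|^2|\varphi_2|^2$ of Ref. [1], and for $n_0=0$ it is the density coupling $gn|\varphi|^2$. We treat $g$ as an independent parameter, because the expression for $g_3$ in Eq. (7) of Ref. [1] does not vanish when the species are decoupled. The partition function is

$$
Z=\Big\langle{\rm Tr}\prod_{\tau=1}^{\beta}\Big[e^{-H_t}\prod_i\Omega_i(X_{i,\tau})\Big]\Big\rangle_r,\qquad \Omega(X)=e^{-\Delta_n-g|n-n_0|X}. \tag{2}
$$

Until Sec. V we take $H_t=-t\,b_0^\dagger b_0$ with $b_0=V^{-1/2}\sum_ib_i$. The condensate density is $\rho_0=\lim\langle b_0^\dagger b_0\rangle/V$.

We use four known properties of B.

**(B1) Critical behavior** (Theorems 1.1 and 1.2 of Ref. [14], with two components). Fix $g_2>0$ sufficiently small. Let $\beta=L\to\infty$ through the powers of a large integer, which we take even. There is an $r_c$ such that, for small $\varepsilon=r-r_c>0$, the pressure $p(r)$ exists and is twice differentiable. As $\varepsilon\downarrow0$, the susceptibility and specific heat obey

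$$
\chi_B\sim{\rm const}\cdot\varepsilon^{-1}(\ln\varepsilon^{-1})^{2/5},\qquad c_H(\varepsilon)\equiv p''(r)\sim D(\ln\varepsilon^{-1})^{1/5},
$$

with $D=D(g_2)>0$. We write $m(r)=\langle X\rangle_r=-p'(r)$. From now on $0<\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ a small constant.

**(B2) FKG inequality.** Increasing functions of the $X_z$ are positively correlated. Indeed, integrating out the phases gives an XY partition function with couplings $2|\varphi_z||\varphi_w|$. The mixed derivatives of its logarithm with respect to the moduli are nonnegative by Ginibre's inequality, and this is the FKG condition [15].

**(B3) Griffiths and Lebowitz inequalities** [15,16]. Even when $r$ depends on $z$, we have $G\ge0$ and

$$
0\le\langle\varphi^1_z\varphi^1_w;X_v\rangle\le G(z,v)G(v,w).
$$

In particular $\langle X_z;X_v\rangle\le G(z,v)^2$.

**(B4) Infrared bound** [17]. We have $\hat G(p)\le1/\hat p^2$, where $\hat p^2$ is the symbol of the lattice operator $-\nabla^2$.

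By (B2), $\langle e^{\alpha X_z}\rangle\le\langle e^{\alpha\sum X}\rangle^{1/\mathcal N}$, so all exponential moments of $X_z$ are bounded uniformly in the volume. Since also $\hat G\le\chi_B$, the other properties give, as $L\to\infty$,

$$
c_H\le\mathcal B\equiv\sum_zG(0,z)^2\le C\ln\varepsilon^{-1}. \tag{3}
$$

Constants $C$ and $c$ are positive. They do not depend on $\varepsilon$, on the volume, or on $g$ in a bounded range.

## III. The effective potential beyond one loop

### Reduction to a classical field

Let $J=e^t-1$, $x=\psi^2$ and $M_\psi=e^{\psi b^\dagger}e^{\psi b}$. Define

$$
\zeta(X)={\rm Tr}\prod_\tau M_\psi\Omega(X_\tau),\qquad F=\sum_i\ln\zeta(X_{i,\cdot}),\qquad P_L(x)=\frac{\ln\langle e^F\rangle_r}{\mathcal N}.
$$

All matrix elements are nonnegative. Hence $P_L$ is nonnegative, increasing, and convex in $\ln x$. Moreover $\langle n|M_\psi|n\rangle\le(1+x)^n$ gives

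$$
P_L\le\ln{\rm Tr}\,M_\psi\Omega(0)\le C+C\ln^2(1+x).
$$

Thus $P_L$ has convergent subsequences. Everything below holds for any subsequence along which $P_L\to P$ and the local averages of B converge.

Normal ordering gives $e^{-H_t}=\sum_kJ^kb_0^{\dagger k}b_0^k/k!$. A Gaussian integration and the Cauchy–Schwarz inequality then give, respectively,

$$
e^{-H_t}=\int\frac{V d^2\psi}{\pi J}e^{-V|\psi|^2/J}\prod_ie^{\psi b_i^\dagger}e^{\bar\psi b_i},\qquad e^{-H_t}\ge e^{-Vx/J}\prod_iM_{\psi,i}.
$$

Let $K_B$ be the positive transfer operator of B. Up to the normalization of B, $Z^{1/\beta}$ is the Schatten $\beta$-norm of the positive operator $\Omega^{1/2}(e^{-H_t}\otimes K_B)\Omega^{1/2}$, where $\Omega=\prod_i\Omega_i$. The phase of $\psi$ can be removed by a gauge rotation. Monotonicity of the norm and the triangle inequality yield

$$
\max_x e^{V[P_L(x)-x/J]}\le Z^{1/\beta}\le\frac VJ\int_0^\infty dx\,e^{V[P_L(x)-x/J]}.
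$$

The ground-state energy density $-\lim\mathcal N^{-1}\ln Z$ is therefore the minimum of

$$
V_{\rm eff}(x)=x/J-P(x). \tag{4}
$$

This is the analogue of the formula of Bru and Dorlas [13]. Differentiating in $t$ gives $\rho_0=xe^t/J^2$ whenever the minimizer $x$ is unique. The Mott insulator is $x=0$.

### One site in a given field

Define

$$
a_T=(n_0+1)e^{-T\Delta_+}+n_0e^{-T\Delta_-},\qquad \kappa=\sum_{T\ge1}Ta_T,\qquad g_3=\kappa g,
$$

$$
y_\tau=n_0+\sum_{T\ge1}a_T\,e^{-g(X_{\tau+1}+\dots+X_{\tau+T})}.
$$

The terms of $y_\tau$ describe a virtual particle or hole that lives for $T$ steps. For small $x$ and uniformly in $X\ge0$, we claim that

$$
\ln\zeta=x\sum_\tau y_\tau-\frac{\beta g_1}{2}x^2+O\Big(gx^2\sum_\tau X_\tau+\beta x^3\Big), \tag{5}
$$

$$
0\le-\frac{\partial\ln\zeta}{\partial X_\tau}\le g_3x+Cgx^2, \tag{6}
$$

where $g_1$ is independent of $g$. Here we omit terms exponentially small in $\beta$, which vanish in the limit.

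To prove this, write $\Omega(X_\tau)^{1/2}M_\psi\Omega(X_{\tau+1})^{1/2}=|n_0\rangle\langle n_0|+R_\tau$ and expand the trace. At $\psi=0$, the operator $R_\tau$ annihilates $|n_0\rangle$ and its norm is bounded below 1. Since $\Delta_n$ grows quadratically, $R_\tau$ changes by $O(|\psi|)$ in Hilbert–Schmidt norm for small complex $\psi$.

A run of $k$ consecutive factors $R$ between two projectors thus has weight at most $C|\psi|\theta^k$, with $\theta<1$. Its derivative in $X_\tau$ is at most $Cg|\psi|\theta^k$. The term with no projector is $O(\theta^\beta)$. The runs form a hard-core gas that satisfies the Kotecký–Preiss condition [18] in a fixed disk of $\psi$. In that disk, $\beta^{-1}\ln\zeta$ and $g^{-1}\partial\ln\zeta/\partial X_\tau$ are analytic, even and uniformly bounded.

The coefficient of $\psi^2$ in $\ln\zeta$ is $\sum_\tau y_\tau$, and its derivative in $X_\tau$ is at most $g_3$ in modulus. Cauchy's estimates bound the remainders. They also show that the coefficient of $\psi^4$ has $X_\tau$-derivatives of order $g$. This proves Eq. (5) and the upper bound in Eq. (6). The lower bound holds because $\Omega$ decreases with $X$.

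### The uncoupled species

Let $P_0$ denote $P$ at $g=0$, so that $P\le P_0$. By Eq. (5), $P_0=\chi_0x-g_1x^2/2+O(x^3)$ with $\chi_0=n_0+\sum_Ta_T$. We show that

$$
g_1>0,\qquad P_0(x)<\chi_0x\quad\text{for all }x>0. \tag{7}
$$

Thus the uncoupled transition is continuous.

Introduce a particle oscillator $d$ and a hole oscillator $h$. Identify $|n_0+k\rangle$ with $|k,0\rangle$ and $|n_0-k\rangle$ with $|0,k\rangle$. Entry by entry, $b\le\sqrt{n_0+1}\,d+\sqrt{n_0}\,h^\dagger$, and $\Delta_{n_0\pm k}\ge k\Delta_\pm$. So $\zeta$ is bounded by the corresponding trace for two free oscillators.

The top eigenvector of $e^{-\Delta d^\dagger d}e^{\sigma d^\dagger}e^{\sigma d}$ is a coherent state, with eigenvalue $\exp[\sigma^2/(e^\Delta-1)]$. Normal ordering the hole operators adds a factor $e^{n_0x}$. Together these give $P_0\le\chi_0x$.

The same bound holds for the function $\tilde P_0$ obtained by lowering $\Delta_{n_0+2}$ to $2\Delta_+$. By the Perron–Frobenius theorem, $P_0<\tilde P_0$ for $x>0$. The level $n_0+2$ first contributes at order $x^2$, with positive weight, so $\tilde P_0-P_0\geq cx^2$ for small $x$. This proves Eq. (7).

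### Integrating out B

Put $\chi=\langle y\rangle_r$ and $\Phi(x)=P(x)-\chi x$. Then

$$
V_{\rm eff}=r_1x-\Phi(x),\qquad r_1=1/J-\chi .
$$

For an upper bound on $\Phi$, set $\delta_x=g_3x+Cgx^2$ and $Y=-\delta_x\sum_zX_z-F$. By Eq. (6), both $F$ and $Y$ decrease with $X$. So (B2) and Jensen's inequality give

$$
\langle e^{-\delta_x\sum X}\rangle\ge\langle e^F\rangle\langle e^Y\rangle\ge\langle e^F\rangle e^{\langle Y\rangle}.
$$

Taking logarithms and using Eq. (5) for $\langle F\rangle$,

$$
\Phi(x)\le\int_0^{\delta_x}(\delta_x-s)\,c_H(\varepsilon+s)\,ds-\Big(\frac{g_1}2-Cg-Cx\Big)x^2 .
$$

We now insert (B1) and Eq. (3), and use $\varepsilon+s\ge(s/\delta_x)(\varepsilon+\delta_x)$. For every $\eta'>0$ and small $x$,

$$
\Phi(x)\le\frac{\delta_x^2}{2}\Big[(1+\eta')D\Big(\ln\frac1{\varepsilon+\delta_x}\Big)^{1/5}+C_{\eta'}\Big]-\Big(\frac{g_1}2-Cg-Cx\Big)x^2. \tag{8}
$$

For a lower bound, use the measure at $r+\delta$ as a trial state in the Gibbs variational principle. Its relative entropy per lattice point is $\int_0^\delta s\,c_H(\varepsilon+s)\,ds$. Therefore

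$$
\Phi(x)\ge x\big(\langle y\rangle_{r+\delta}-\langle y\rangle_r\big)-\int_0^\delta s\,c_H(\varepsilon+s)\,ds-\Big(\frac{g_1}2+Cg+Cx\Big)x^2 . \tag{9}
$$

Equation (8), and Eq. (9) at $\delta=0$, show that $\Phi(x)/x\to0$ as $x\to0$, uniformly in $\varepsilon$.

When we use Eq. (9) with $\delta>0$, we take $\varepsilon\le\delta$ and write $\ell=\ln\delta^{-1}$. By (B1), as $\delta\to0$,

$$
\Delta m\equiv m(r)-m(r+\delta)\sim D\delta\,\ell^{1/5},\qquad\int_0^\delta s\,c_H(\varepsilon+s)\,ds\sim\tfrac12D\delta^2\ell^{1/5}. \tag{10}
$$

### The response of a virtual particle

It remains to show that $y$ inherits the singular response of $X$. This is not automatic, since $y$ is bounded and insensitive to large fields. Let $S=\sum_{w\in I}X_w$, where $I$ consists of $T$ consecutive times at one site. We prove that for every $\alpha>0$ and small $\delta\geq\varepsilon$,

$$
\langle e^{-gS}\rangle_{r+\delta}-\langle e^{-gS}\rangle_r\ge gT\,\Delta m\,(C_{\alpha,T}\,\ell)^{-g/\alpha}. \tag{11}
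$$

Consider first the measures tilted by $e^{sS}$, $0\le s\le\alpha$, with propagators $G_s$. For $v,w\in I$, the moment bounds give $G_s(w,v)\le C$. By (B3),

$$
\partial_sG_s(w,z)\le C\sum_{v\in I}G_s(v,z),\qquad w\in I .
$$

Gronwall's inequality gives $G_s(w,z)\le C\sum_{v\in I}G(v,z)$. Using (B3) once more,

$$
-\partial_r\langle e^{\alpha S}\rangle=\langle e^{\alpha S}\rangle\int_0^\alpha ds\sum_{w\in I}\sum_z\langle X_w;X_z\rangle_s\le C\mathcal B .
$$

Integrating with Eq. (3) gives $\langle e^{\alpha S}\rangle_r-\langle e^{\alpha S}\rangle_{r+\delta}\le C\delta\ell$.

Now let $H(u)={\rm Prob}_r(S>u)-{\rm Prob}_{r+\delta}(S>u)$, which is nonnegative by (B2). We have

$$
\int_0^\infty H\,du=T\Delta m\ge c\delta,\qquad\int_0^\infty e^{\alpha u}H\,du\le C\delta\ell .
$$

In the probability density proportional to $H$, the mean of $e^{\alpha u}$ is thus at most $C\ell$. By Jensen's inequality, the mean of $e^{-gu}$ is at least $(C\ell)^{-g/\alpha}$. The left side of Eq. (11) equals $g\int e^{-gu}H\,du$, so Eq. (11) follows.

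The bound $\mathcal B\le C\ell$ is much larger than the true specific heat. It suffices because it enters Eq. (11) only through the arbitrarily small power $g/\alpha$.

## IV. Nature of the phase transition

As $t$ increases, the Mott state $x=0$ ceases to be the minimum of Eq. (4) at

$$
1/J_c=\chi+\sup_{x>0}\Phi(x)/x .
$$

The ratio $\Phi(x)/x$ tends to $0$ at the origin and to $-\chi$ at infinity. If $\Phi$ is positive somewhere, the ratio therefore has a largest maximizer $x_*>0$. The minimizer of $V_{\rm eff}$ then jumps from $0$ to $x_*$, and $\rho_0$ jumps from $0$ to $x_*e^{t_c}/J_c^2$. This happens at $r_1>0$, while the insulator is still locally stable.

Species B is insulating on both sides of the transition. Given the occupation numbers of A, its mass term is at least $r$, so by (B3) its propagator is at most $G$.

**1. Arbitrary coupling.** *For every $n_0$, $U$ and $\mu$ as in Sec. II and every $g>0$, there is an $\varepsilon_1>0$ such that the transition is first order for $0<\varepsilon\le\varepsilon_1$. The jump is bounded below uniformly in this range.*

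Every term of $y$ has a nonnegative response by (B2). Keep only $T=1$ and take $\alpha=20g$. Equations (10) and (11) give

$$
\langle y\rangle_{r+\delta}-\langle y\rangle_r\ge c\,\delta\,\ell^{3/20}.
$$

Insert $x=K\delta\ell^{1/20}$ into Eq. (9):

$$
\Phi(x)\ge\delta^2\big[(cK-C)\ell^{1/5}-CK^2\ell^{1/10}\big].
$$

Choose $K$ large and then $\delta$ small. The right side is positive for all $\varepsilon\le\varepsilon_1\equiv\delta$. Since $\Phi(x)/x\to0$ uniformly in $\varepsilon$, the maximizer $x_*$ stays away from zero. ∎

**2. Weak coupling.** *Let*

$$
\ell_*=\Big(\frac{g_1}{D\,g_3^2}\Big)^{5}=\Big(\frac{g_1}{D\kappa^2}\Big)^5g^{-10}, \tag{12}
$$

*and fix $0<\eta<1$. For sufficiently small $g$:*

- *(a) If $e^{-(1-\eta)\ell_*}\le\varepsilon\le\varepsilon_0$, the transition is continuous and occurs at $r_1=0$.*
- *(b) If $0<\varepsilon\le e^{-(1+\eta)\ell_*}$, it is first order, and the jump of $\rho_0$ is $\exp[-(1+o(1))\ell_*]$ as $g\to0$.*

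We first exclude large $x$. For any fixed $x_1>0$, Eq. (7) and $P_0=o(x)$ give $P_0\le(\chi_0-c)x$ for $x\ge x_1$. Since $\chi\ge\chi_0-g_3m$, we have $\Phi(x)\le-cx/2$ there when $g$ is small.

Next choose $\eta'$ and $x_1$ small in terms of $\eta$. Since $Dg_3^2\ell_*^{1/5}=g_1$, Eq. (8) gives for small $g$

$$
\Phi(x)\le-c_\eta x^2\quad\text{if }x\le x_1\text{ and }\varepsilon+g_3x\ge e^{-(1-\eta)\ell_*}. \tag{13}
$$

In case (a) this covers all $x\le x_1$. For $r_1\ge0$ the only minimizer is then $x=0$. For small $r_1<0$ every minimizer is positive and at most $|r_1|/c_\eta$. This proves (a).

In case (b), take $\delta=e^{-(1+\eta)\ell_*}$, $x=\delta/g_3$ and $\alpha=1$. For each fixed $T$, the factor $(C_{1,T}\ell)^{-g}$ tends to 1, because $\ell$ is only a power of $1/g$. Sum Eq. (11) with the weights $a_T$ up to a large cutoff, and drop the remaining nonnegative terms. This gives

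$$
\langle y\rangle_{r+\delta}-\langle y\rangle_r\ge(1-o(1))\,g_3D\delta\,\ell^{1/5}.
$$

Equations (9) and (10) then yield

$$
\Phi(x)\ge\frac{g_1}{2}x^2\big[(1+\eta)^{1/5}-1-o(1)\big]>0 .
$$

So the transition is first order, and $\Phi(x_*)/x_*\ge\delta$ for small $g$.

To estimate the jump, note that Eq. (8) gives $\Phi(x_*)/x_*\le(g_3x_*)^{1-\eta}$, while Eq. (13) gives $g_3x_*<e^{-(1-\eta)\ell_*}$. Hence

$$
(1-\eta)\ell_*\le\ln\frac1{g_3x_*}\le\frac{1+\eta}{1-\eta}\,\ell_* .
$$

The hypothesis of (b) remains true when $\eta$ is decreased, so $\eta$ can be taken arbitrarily small. Finally $\ln g_3=o(\ell_*)$ and $J_c\to1/\chi_0$, which proves (b). ∎

The one-loop potential of Ref. [1] amounts to replacing $c_H$ by its free value $\ln\varepsilon^{-1}/16\pi^2$. This would give $\ell_*=16\pi^2g_1/g_3^2$. The self-interaction of B does not enter that formula, yet at any fixed small $g_2>0$ it changes the power of the coupling from $-2$ to $-10$.

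## V. Nearest-neighbor hopping

We now show that the instability does not rely on long-range hopping. Take

$$
H_t=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm h.c.}),\qquad n_0=0,\qquad g_2=0,\qquad r>0 .
$$

Let $E_N=-\lim_{\beta\to\infty}\beta^{-1}\ln Z_N$ be the $N$-particle energy at $\mu=0$. Define $e_k=\liminf_LE_k/k$, and let $e(\rho)$ be the lower limit of $E_N/V$ as $N/V\to\rho$. The empty lobe ends no later than $\mu_c=\inf_\rho e(\rho)/\rho$. A continuous condensation of $k$-particle complexes would occur at $\mu=e_k$.

The value of $e_k$ is not known, and the energy gain we are after is exponentially small. We therefore build a trial state out of exact $k$-particle states.

By the Perron–Frobenius theorem, the particles may be treated as distinguishable. Take $N=qk$ and draw $q$ independent groups of world lines from the exact $k$-particle path measure. Group $j$ creates the potential $v_j(z)=gn_j(z)$ for B. Translation invariance gives $\mathbb Ev_j=gk/V$. The Gaussian average over B is a determinant, and Jensen's inequality gives

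$$
\ln Z_N\ge q\ln Z_k-U\binom q2\frac{\beta k^2}{V}+\mathbb E\,\Gamma, \tag{14}
$$

$$
\Gamma=\sum_j\ln\det(1+Gv_j)-\ln\det\Big(1+G\sum_jv_j\Big),
$$

where $G=(-\nabla^2+r)^{-1}$.

Let $w=\int d^3p\,(2\pi)^{-3}\hat p^{-2}<\infty$, with the integral over the spatial Brillouin zone. For large $L$, any function $f$ on a time slice obeys $|f_i|^2\le w\langle f,(-\nabla_{\rm space}^2+r)f\rangle$. Each slice holds $k$ particles of group $j$, so $v_j\le kgw\,G^{-1}$.

Put $R_j=(G^{-1}+v_1+\dots+v_j)^{-1}$, and define

$$
A_j=v_j^{1/2}Gv_j^{1/2},\qquad B_j=v_j^{1/2}R_{j-1}v_j^{1/2}.
$$

Then $0\le B_j\le A_j\le kgw$. Concavity of $\ln\det$ gives

$$
\Gamma=\sum_j\big[\ln\det(1+A_j)-\ln\det(1+B_j)\big]\ge\sum_j\frac{{\rm Tr}\,v_j(G-R_{j-1})}{1+kgw}. \tag{15}
$$

The resolvent identity gives

$$
R_j=R_{j-1}-R_{j-1}v_j^{1/2}(1+B_j)^{-1}v_j^{1/2}R_{j-1}\le R_{j-1}-\frac{R_{j-1}v_jR_{j-1}}{1+kgw}.
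$$

Let $g^{(k)}=g/(1+kgw)$ and $\gamma=g^{(k)}k/V$. For a plane wave $|p\rangle$, let $u_j=\mathbb E\langle p|R_j|p\rangle$. The potential $v_j$ is independent of $R_{j-1}$, and $\mathbb E\langle p|R_{j-1}^2|p\rangle\ge u_{j-1}^2$. Hence

$$
u_j\le u_{j-1}-\gamma u_{j-1}^2\le\frac{u_{j-1}}{1+\gamma u_{j-1}},\qquad\text{so}\qquad u_j\le\frac1{\hat p^2+r+j\gamma}.
$$

Insert this into Eqs. (15) and (14). Let $\beta\to\infty$, and then $L\to\infty$ along a sequence that realizes $e_k$. With $\sigma=g^{(k)}\rho$ we obtain

$$
e(\rho)\le e_k\rho+\frac U2\rho^2+\int\frac{d^4p}{(2\pi)^4}\Big[\ln\Big(1+\frac{\sigma}{\hat p^2+r}\Big)-\frac{\sigma}{\hat p^2+r}\Big]. \tag{16}
$$

The Coleman–Weinberg potential, with the renormalized coupling $g^{(k)}$, is thus a rigorous upper bound relative to the exact $k$-particle threshold, at all couplings. For $r\le\sigma\to0$, the integral is $-(1+o(1))\sigma^2\ln\sigma^{-1}/32\pi^2$. This outweighs $U\rho^2/2$ at small enough density and gives our last result.

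**3. Short-range hopping.** *For all $t,U,g>0$ and $k\ge1$ there are $r_k,\delta_k>0$ such that $\mu_c\le e_k-\delta_k$ for $0<r\le r_k$. As $g\to0$, both constants can be taken equal to $\exp[-(1+o(1))16\pi^2U/g^2]$.*

Close enough to the critical point of B, the lobe therefore ends while it still costs energy to add one particle, or any number up to a prescribed bound. This excludes the usual continuous transition, as well as condensation of complexes up to that size. It does not by itself prove a density jump, which we have established only for infinite-range hopping.

## VI. Experimental proposals

Only species B needs to be tuned to a critical point. Species A may cross the side of its lobe. The signature is a discontinuity of the condensate density of A, which at weak coupling disappears when B is moved deeper into its insulating phase. For the empty lobe, the total density is at least $\rho_0$, so it also jumps and could be seen by *in situ* imaging.

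With short-range hopping, the corresponding test is whether the lobe boundary lies below the threshold for adding one particle. Equation (12) shows that the window is extremely narrow at weak coupling, so experiments should use the strongest available interspecies coupling.

## VII. Conclusions

For infinite-range hopping of A, we have proved that a critical, self-interacting species B makes the Mott transition first order for any nonzero coupling, at every chemical potential inside every uncoupled lobe. We found the exact exponential scale of the first-order window and of the jump, and it differs from the one-loop prediction. For nearest-neighbor hopping and Gaussian B, we proved that the transition out of the empty lobe preempts few-body condensation.

These results concern the model of Eq. (2), with discrete imaginary time and small $g_2$. A proof of the jump for short-range hopping remains open here, as does the case in which B is itself a microscopic Bose–Hubbard system.

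## References

[1] B. Liu and J. Hu, arXiv:1305.6472.

[2] Q. Zhou and T.-L. Ho, Phys. Rev. Lett. **105**, 245702 (2010); X. Zhang, C.-L. Hung, S.-K. Tung and C. Chin, Science **335**, 1070 (2012).

[3] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).

[4] B. I. Halperin, T. C. Lubensky and S.-K. Ma, Phys. Rev. Lett. **32**, 292 (1974).

[5] J.-H. She, J. Zaanen, A. R. Bishop and A. V. Balatsky, arXiv:1009.1888.

[6] Y. Kato, D. Yamamoto and I. Danshita, arXiv:1311.2145.

[7] A. I. Larkin and S. A. Pikin, Sov. Phys. JETP **29**, 891 (1969).

[8] P. Chandra, P. Coleman, M. A. Continentino and G. G. Lonzarich, arXiv:1805.11771.

[9] A. Samanta, E. Shimshoni and D. Podolsky, arXiv:2204.05342; S. Sarkar, L. Franke, N. Grivas and M. Garst, arXiv:2307.03062.

[10] M. Hörmann, arXiv:2606.26081.

[11] E. Altman, E. Demler and A. Rosch, arXiv:1205.4026.

[12] P. A. Volkov, P. Chandra and P. Coleman, arXiv:2106.11295.

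[13] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); J.-B. Bru and T. C. Dorlas, J. Stat. Phys. **113**, 177 (2003).

[14] R. Bauerschmidt, D. C. Brydges and G. Slade, J. Stat. Phys. **157**, 692 (2014), arXiv:1403.7424.

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[16] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982); D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. **91**, 117 (1983).

[17] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
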